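# Optimal constants in reverse Alexandrov–Fenchel and Hurwitz inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong, Parkins and Wheeler proved a reverse Alexandrov–Fenchel inequality in Euclidean space and a Hurwitz inequality in normed planes, and asked for the sharp anisotropic constant. We prove one anisotropic inequality, valid in every dimension, that contains both results, and we find its optimal universal constant. We also strengthen their Euclidean inequality and obtain a sharp reverse form of Minkowski's quadratic inequality. In normed planes we determine the optimal constant for every value of the volume product of the unit ball. The same method gives the sharp Hurwitz inequality in the hyperbolic plane, improving the known bound by a factor of four.

## 1. Introduction

A *smooth body* is a convex body with $C^\infty$ boundary and positive Gauss curvature. Let $K,W\subset\mathbb R^{n+1}$ be smooth bodies with support functions $h,\gamma$, where $0\in\operatorname{int}W$. Let $M=\partial K$ have outer normal $\nu$ and area measure $\mu$, and put $d\mu_\gamma=\gamma(\nu)\,d\mu$.

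The anisotropic principal curvatures of $M$ are the eigenvalues of the differential of $\nabla\gamma\circ\nu:M\to\partial W$. Let $E_k$ be their normalised elementary symmetric functions, and let $E_{-1}=h(\nu)/\gamma(\nu)$. Define
$$
D_W(M)=\frac{\left(\int_M E_{n-1}\,d\mu_\gamma\right)^2}{(n+1)|W|}-\int_M E_{n-2}\,d\mu_\gamma,
\qquad
N_W(M)=\int_M\frac{E_{n-1}^2-E_{n-2}E_n}{E_n}\,d\mu_\gamma .
$$
The Alexandrov–Fenchel inequality says that $D_W(M)\ge0$.

### Known results

For the Euclidean unit ball $B$, Kwong, Parkins and Wheeler [KPW, Theorem 2] proved
$$
D_B(M)\le \frac{n}{2(n+1)}\,N_B(M). \tag{1}
$$

Now let $n=1$ and $W=-W$. Then $\partial W$ is the isoperimetrix of a normed plane, in which $M$ has length $L_W=\mu_\gamma(M)$. By [KPW, §2.1], $N_W(M)=2|A(e)|$, where $A(e)$ is the signed area of the Minkowski evolute. So the inequality $D_W\le \frac c4N_W$ reads
$$
L_W^2-4|W||K|\le c\,|W|\,|A(e)|. \tag{2}
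$$
Hurwitz [H] proved this with $c=1$ for the disc. Theorem 1 of [KPW] gives $c=4$ for every norm, and the sharp constant is posed there as an open problem. The value $c=2$ already follows from the Green–Osher inequality [GO] for the function $x^2$, or from the planar logarithmic Brunn–Minkowski inequality [BLYZ]. We therefore regard $c=2$ as the best previous bound.

Finally, consider a smooth simple closed curve in $\mathbb H^2$ with $k_g>1$, length $L$ and enclosed area $A$. Put
$$
\Delta=L^2-A(4\pi+A),\qquad F=2\pi-\int\sqrt{k_g^2-1}\,ds .
$$
Then $F$ is the absolute value of the oriented area of the evolute. The known bound is $\Delta\le4\pi F-F^2$; see [CR] and [KPW, §6].

### New results

Let $\lambda(W)$ be the least eigenvalue greater than $n$ of the Hilbert–Brunn–Minkowski operator of $W$, defined in §2. For the ball, $\lambda(B)=2(n+1)$.

**Theorem 1.** *Let $n\ge1$. Let $z$ be the centroid of $W$, and let $\tau\in(0,1]$ be the largest number with $\tau(W-z)\subset W$.*

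*(a) The least $C$ such that $D_W(M)\le C\,N_W(M)$ for all $M$ is $n/\lambda(W)$. It is attained by some $M$ with $D_W(M)>0$.*

*(b) This constant is at most $n/(n+\tau)$. In particular, if $W$ has centroid $0$, then every $M$ satisfies*
$$
D_W(M)\le\frac{n}{n+1}\,N_W(M). \tag{3}
$$

*(c) The constant $n/(n+1)$ is optimal in every dimension, even among origin-symmetric $W$.*

No symmetry of $M$ is assumed. For $W=B$, part (a) is (1).

**Theorem 2.** *Let $M=\partial K$ be as above, with Euclidean curvatures.*

*(a) Let $\rho=E_{n-1}/E_n$ and $\bar\rho=|\mathbb S^n|^{-1}\int_ME_{n-1}\,d\mu$. Then*
$$
D_B(M)\le\frac{n}{2(n+1)}\left[N_B(M)-\int_M\Big(\rho-\frac{2(n+1)}{n}\bar\rho\Big)_+^2E_n\,d\mu\right].
$$
*The bracket stays bounded when $K$ tends to a polytope, whereas $N_B(M)\to\infty$. Hence the coefficient of the subtracted integral cannot be increased.*

*(b) Let $n\ge2$, let $z_K$ be the centroid of $K$, and let $\mathring A$ be the trace-free second fundamental form. Then*
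$$
0\le\frac{|M|^2}{|K|}-(n+1)\int_ME_1\,d\mu\le\frac1{n-1}\int_M|\mathring A|^2\,\langle x-z_K,\nu\rangle\,d\mu ,
$$
*and the constant $1/(n-1)$ is optimal.*

In the plane we obtain finer results. For $0\le q\le p<1$, let $\ell_0(p,q)$ be the perimeter of the centred ellipse with semi-axes $p,q$. Let $\ell_1(p,q)$ be the length of its vertical lift to the unit hemisphere. For each $p\in[\frac12,\frac1{\sqrt2})$ there is a unique $q=q(p)\in(0,p]$ with $\ell_1(p,q)=\pi$. With this $q$, put
$$
\ell(p)=\ell_0(p,q),\qquad j(p)=4\int_0^{\pi/2}\big(p^{-2}\cos^2\psi+q^{-2}\sin^2\psi\big)^{-1/2}d\psi .
$$
Lemma 6 shows that $\ell$ decreases strictly from $\pi$ to $\sqrt8$, and $j$ from $\pi$ to $0$.

**Theorem 3.** *Let $W=-W\subset\mathbb R^2$ be a smooth body with volume product $P=|W||W^\circ|\in(8,\pi^2]$. Define $p$ by $\ell(p)^2=P$. Then $\lambda(W)\ge p^{-2}$, and every smooth body $K$ satisfies*
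$$
L_W^2-4|W||K|\le4p^2\,|W|\,|A(e)| .
$$
*For every $P\in(8,\pi^2]$, equality holds for some $W$ with volume product $P$ and some $K$ not homothetic to $W$.*

The constant $4p^2$ is always less than $2$. It equals Hurwitz's constant $1$ at $P=\pi^2$, and tends to $2$ as $P\to8$.

**Theorem 4.** *Every smooth simple closed curve in $\mathbb H^2$ with $k_g>1$ satisfies*
$$
\Delta\le\tfrac14\,(4\pi F-F^2), \tag{4}
$$
*with equality only for circles. The factor $\frac14$ is optimal. More precisely, if $p$ is defined by $F=2\pi-2j(p)$, then*
$$
\Delta\le4\big(\pi^2-\ell(p)^2\big), \tag{5}
$$
*and equality in (5) is attained for every $F\in[0,2\pi)$.*

Theorems 1(b) and 2(b) are short deductions from the centred logarithmic Minkowski inequality in the recent preprint of Liu, Sun and Xiong [LSX], which extends the symmetric case in [OAI]. The other proofs do not use it. Theorems 3 and 4 rest on the solution of an extremal problem for periodic Sturm–Liouville equations (Proposition 7), which is the main new argument of this paper.

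## 2. Proofs of Theorems 1 and 2

We use standard facts on mixed volumes from [S]. Let $\sigma$ be the round metric on $\mathbb S^n$, and put $r_f=\nabla^2f+f\sigma$. Identify $M$ with $\mathbb S^n$ by the Gauss map. The measure
$$
d\omega=\gamma\det r_\gamma\,d\sigma=E_n\,d\mu_\gamma
$$
has mass $(n+1)|W|$. Norms and averages in this section refer to $\omega$.

The Hilbert–Brunn–Minkowski operator is
$$
\mathcal Lu=nu-\operatorname{tr}(r_\gamma^{-1}r_{\gamma u}).
$$
It is elliptic and self-adjoint in $L^2(\omega)$. By Hilbert's theorem (see [KM, §5], where the operator is divided by $n$), its first two distinct eigenvalues are $0$ and $n$. Their eigenspaces consist, respectively, of the constants and of the functions $\xi\mapsto\langle v,\xi\rangle/\gamma(\xi)$ with $v\in\mathbb R^{n+1}$. The next eigenvalue is $\lambda(W)$.

### Proof of Theorem 1(a)

We follow the spectral method of Hurwitz and [KPW]. Put $u=h/\gamma$ and
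$$
\rho=\frac{E_{n-1}}{E_n}=\frac1n\operatorname{tr}(r_\gamma^{-1}r_h)=u-\frac1n\mathcal Lu .
$$
By the symmetry of mixed volumes,
$$
\int E_{n-1}\,d\mu_\gamma=\int\rho\,d\omega=\int u\,d\omega=(n+1)V(K,W[n]),
$$
$$
\int E_{n-2}\,d\mu_\gamma=\int u\rho\,d\omega=(n+1)V(K,K,W[n-1]).
$$
Decompose $u=\bar u+\sum u_i$, where $\mathcal Lu_i=\lambda_iu_i$ and the $\lambda_i\ge n$ are distinct. Then
$$
D_W=\sum\Big(\frac{\lambda_i}n-1\Big)\|u_i\|^2,\qquad
N_W=\sum\frac{\lambda_i}{n}\Big(\frac{\lambda_i}n-1\Big)\|u_i\|^2=D_W+\|\rho-\bar\rho\|^2. \tag{6}
$$
The term with $\lambda_i=n$ vanishes, so $D_W\le\frac n{\lambda(W)}N_W$. Equality holds for $h=\gamma(1+\varepsilon v)$, where $v$ is an eigenfunction for $\lambda(W)$ and $\varepsilon\neq0$ is small. ∎

### Proof of Theorem 1(b)

Suppose first that $z=0$. Theorem 1.2 of [LSX] states that if the convex bodies $W,Z$ both have centroid $0$, then
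$$
\int\log\frac{h_Z}{\gamma}\,d\omega\ge|W|\log\frac{|Z|}{|W|}. \tag{7}
$$

Let $x(\xi)\in\partial W$ be the point with normal $\xi$. Let $v$ be a smooth function satisfying the $n+2$ linear conditions
$$
\int v\,d\omega=0,\qquad\int v\,x\,d\omega=0. \tag{8}
$$
For small $t$, the function $\gamma(1+tv)$ is the support function of a smooth body $W_t$, and
$$
|W_t|=|W|+\frac{t^2}2\int v(nv-\mathcal Lv)\,d\omega+O(t^3).
$$
The derivative of $\int_{W_t}x\,dx$ at $t=0$ is $\int vx\,d\omega=0$. So the centroid $z_t$ of $W_t$ is $O(t^2)$.

Apply (7) to $Z=W_t-z_t$. Since $\int\xi\gamma^{-1}d\omega=0$, its left side is
$$
\int\log\Big(1+tv-\frac{\langle z_t,\xi\rangle}\gamma\Big)d\omega=-\frac{t^2}2\|v\|^2+O(t^3).
$$
Comparing the terms of order $t^2$ gives $\int v\mathcal Lv\,d\omega\ge(n+1)\|v\|^2$.

The eigenfunctions with eigenvalue at most $\lambda(W)$ span a space of dimension at least $n+3$. This space contains a nonzero $v$ satisfying (8). Hence $\lambda(W)\ge n+1$, which proves (3). By (6), this is equivalent to $\|\rho-\bar\rho\|^2\ge D_W/n$.

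For general $z$, the quantities $D_W$, $\rho$ and $\bar\rho$ do not change when $W$ is translated. Also $h_W\ge\tau h_{W-z}$, so $\omega_W\ge\tau\,\omega_{W-z}$. Therefore $N_W-D_W\ge\tau D_W/n$. ∎

### Proof of Theorem 1(c)

As in [KM], we degenerate to the cube. If $K$ and $W$ are origin-symmetric, then $u$ is even and has no component with eigenvalue $n$. By (6),
$$
\frac{\lambda(W)}n-1\le\frac{D_W}{\|u-\bar u\|^2}.
$$
The numerator and denominator extend continuously to nonsmooth pairs $(K,W)$ with $0\in\operatorname{int}W$. Indeed, mixed volumes are continuous and surface area measures are weakly continuous.

Let $W\to[-1,1]^{n+1}$ and $K\to[-e_1,e_1]$. In the limit, $\omega$ is uniform on the points $\pm e_i$, the function $u$ is the indicator of $\{\pm e_1\}$ on these points, and $V(K,K,W[n-1])=0$. After division by the mass of $\omega$, the numerator tends to $(n+1)^{-2}$ and the denominator to $n(n+1)^{-2}$. Thus $\limsup\lambda(W)\le n+1$, and (a) completes the proof. ∎

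### Proof of Theorem 2(a)

Put the Steiner point of $K$ at the origin. Then $h>0$, and $h$ has no component with eigenvalue $n$. Write $\lambda=2(n+1)$. By (6),
$$
N_B-\frac\lambda nD_B=\sum\frac{(\lambda_i-\lambda)(\lambda_i-n)}{n^2}\|u_i\|^2
\ge\Big\|\sum\frac{\lambda-\lambda_i}nu_i\Big\|^2
=\Big\|\rho-\frac\lambda n\bar\rho+\frac{\lambda-n}nh\Big\|^2 .
$$
Since $h>0$, the last term is at least $\|(\rho-\frac\lambda n\bar\rho)_+\|^2$. This proves the inequality.

For $\rho,T\ge0$ we have $\rho^2-(\rho-T)_+^2\le2T\rho$. So the bracket is at most $\frac{2\lambda}n|\mathbb S^n|\bar\rho^2$. If $K$ tends to a polytope, then $\rho\,d\sigma$ tends weakly to the first area measure of the polytope, which is nonzero and singular. Hence $\|\rho\|\to\infty$ and $N_B\to\infty$. ∎

### Proof of Theorem 2(b)

Apply (3) with $W=K-z_K$ and with the unit sphere as the hypersurface. Then $r_\gamma^{-1}r_1$ is the Euclidean Weingarten map of $M$, and $d\omega=\langle x-z_K,\nu\rangle\,d\mu$. By the Minkowski formulas,
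$$
D_W(\mathbb S^n)=\frac{|M|^2}{(n+1)|K|}-\int_ME_1\,d\mu,\qquad
N_W(\mathbb S^n)=\int_M(E_1^2-E_2)\langle x-z_K,\nu\rangle\,d\mu .
$$
Since $E_1^2-E_2=|\mathring A|^2/(n(n-1))$, the inequalities follow.

For optimality, let $K$ be the sum of $B$ and a centred segment. Let $a$ be the area of the cylindrical part of $M$. On that part,
$$
E_1=|\mathring A|^2=\frac{n-1}n,\qquad\langle x,\nu\rangle=1,
$$
and the two caps are umbilic. So the right side of (b) equals $a/n$. As $a\to\infty$, we have $|M|=a+O(1)$ and $|K|=a/n+O(1)$. The middle expression is therefore $a/n+O(1)$, and the ratio tends to $1$.

This body is $C^{1,1}$. Mollify its gauge function over the rotation group and add $\varepsilon|x|$. This gives smooth symmetric bodies whose gauges converge on the sphere in $C^1$ and in $W^{2,2}$. All the integrals above converge, so the constant is optimal among smooth bodies. ∎

## 3. An extremal problem for periodic equations

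### 3.1 The quasimomentum

A *string* is an equation
$$
-(y'/\alpha)'=\lambda\beta y \tag{9}
$$
with smooth positive coefficients $\alpha,\beta$ and a specified period $T$. Put
$$
S=\Big(\int_0^T\alpha\int_0^T\beta\Big)^{1/2},\qquad J=\int_0^T\sqrt{\alpha\beta}.
$$
The periodic and antiperiodic eigenvalues are
$$
0=\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots .
$$
The eigenfunctions for $\lambda_k^\pm$ have $k$ zeros per period [MW]. We call the string *admissible* if $\lambda_1^-=\lambda_1^+=1$.

The eigenvalues, $S$ and $J$ are unchanged by reparametrisation, with $\alpha\,ds$ and $\beta\,ds$ transformed as one-forms. They are also unchanged by $(\alpha,\beta)\mapsto(r\alpha,\beta/r)$ for a constant $r>0$.

The Liouville transformation turns (9) into a Hill equation with smooth potential and period $J$. We use the following standard properties of its quasimomentum $\theta(\lambda)$ [MO].

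* The function $\theta$ is holomorphic in the upper half-plane and continuous on its closure. The trace of the monodromy is $2\cos\theta$.
* On the real axis, $\operatorname{Im}\theta>0$ on $(-\infty,0)$ and on the open gaps $(\lambda_k^-,\lambda_k^+)$. Elsewhere on the axis $\operatorname{Im}\theta=0$.
* $\operatorname{Re}\theta$ equals $0$ on $(-\infty,0]$ and $k\pi$ on $[\lambda_k^-,\lambda_k^+]$. It increases strictly between these intervals.
* $\theta(\lambda)/\sqrt\lambda\to J$ as $|\lambda|\to\infty$ in the closed upper half-plane.

Put $m(\lambda)=\theta(\lambda)/\sqrt\lambda$. Picard iteration for the system $y'=\alpha w$, $w'=-\lambda\beta y$ shows that the trace of the monodromy is $2-S^2\lambda+O(\lambda^2)$. Thus $m$ is bounded and continuous on the closed upper half-plane, with
$$
m(0)=S,\qquad m(\infty)=J .
$$
For an admissible string, $m$ is real on $(-\infty,\lambda_2^-]$, we have $m(1)=\pi$, and
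$$
\operatorname{Im}m(t)\ge0,\qquad\operatorname{Re}m(t)\ge\frac{2\pi}{\sqrt t}\qquad\text{for }t\ge\lambda_2^- . \tag{10}
$$

**Lemma 5.** *Let $t_0>1$. Let $\Psi$ be holomorphic in the upper half-plane and continuous on its closure, except possibly at one point $t_1\ge t_0$, where it is $O(|\lambda-t_1|^{-1/2})$. Suppose that $\Psi$ is real on $(-\infty,t_0)$, and that $\Psi(\lambda)/\lambda\to\kappa\in\mathbb R$ as $|\lambda|\to\infty$. Then*
$$
\Psi(1)-\Psi(0)=\kappa+\frac1\pi\int_{t_0}^\infty\frac{\operatorname{Im}\Psi(t)}{t(t-1)}\,dt .
$$

*Proof.* Extend $\Psi$ by reflection to $\mathbb C\setminus[t_0,\infty)$. Integrate $\Psi(\lambda)/(2\pi i\lambda(\lambda-1))$ around a large disc slit along $[t_0,\infty)$. The residues give the left side. In the limit, the circle gives $\kappa$ and the slit gives the improper integral. ∎

For real $a$, we take the branch of $\sqrt{a-\lambda}$ that is positive for $\lambda<a$. Its boundary value from above at $t>a$ is $-i\sqrt{t-a}$.

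### 3.2 The model strings

Let $1<a<b$ and $k^2=1-a/b$. Let $\mathbf K$ be the complete elliptic integral of modulus $k$, and set
$$
\phi(s)=\operatorname{dn}(\sqrt b\,s,k),\qquad\alpha=\phi^{-2},\qquad\beta=\phi^2,\qquad T=4\mathbf K/\sqrt b .
$$
With $f=\phi y$, equation (9) becomes Lamé's equation
$$
-f''+bk^2\big(2\operatorname{sn}^2(\sqrt b\,s,k)-1\big)f=\lambda f .
$$
Its spectrum on the line is $[0,a]\cup[b,\infty)$, with band-edge eigenfunctions $\operatorname{dn},\operatorname{cn},\operatorname{sn}$ [MW]. The last two have two zeros per period $T$. So $(\lambda_2^-,\lambda_2^+)=(a,b)$, and all other gaps are closed.

Let $m_*$ be the function $m$ of this string. It is real on $\mathbb R\setminus(a,b)$. On $(a,b)$ it satisfies $\operatorname{Re}m_*=2\pi/\sqrt t$ and $\operatorname{Im}m_*>0$.

Put $R(\lambda)=\sqrt{a-\lambda}\sqrt{b-\lambda}$. Cauchy's formula for $m_*/R$ on $\mathbb C\setminus[a,b]$ gives
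$$
m_*(\lambda)=2R(\lambda)\int_a^b\frac{dt}{(t-\lambda)\sqrt t\,|R(t)|}.
$$
For real $\lambda<a$, define $t=t(\psi)\in[a,b]$ by
$$
\frac1{t-\lambda}=\frac{\cos^2\psi}{a-\lambda}+\frac{\sin^2\psi}{b-\lambda}.
$$
Then
$$
2\,d\psi=\frac{R(\lambda)\,dt}{(t-\lambda)|R(t)|},\qquad
\partial_at=\frac{(b-t)(t-\lambda)}{(b-a)(a-\lambda)},\qquad
\partial_bt=\frac{(t-a)(t-\lambda)}{(b-a)(b-\lambda)} .
$$
Consequently
$$
m_*(\lambda)=4\int_0^{\pi/2}\frac{d\psi}{\sqrt t},\qquad
\partial_am_*=-c_a\frac{b-\lambda}{R(\lambda)},\qquad
\partial_bm_*=-c_b\frac{a-\lambda}{R(\lambda)}, \tag{11}
$$
where the positive numbers
$$
c_a=\int_a^b\frac{(b-t)\,dt}{(b-a)t^{3/2}|R(t)|},\qquad
c_b=\int_a^b\frac{(t-a)\,dt}{(b-a)t^{3/2}|R(t)|}
$$
do not depend on $\lambda$. At $\lambda=-\infty$ the substitution becomes $t=a\cos^2\psi+b\sin^2\psi$. The same calculation then gives $\partial_am_*(\infty)=-c_a$ and $\partial_bm_*(\infty)=-c_b$.

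Write $a=p^{-2}$ and $b=q^{-2}$. By (11),
$$
m_*(0)=4\int_0^{\pi/2}\sqrt{p^2\cos^2\psi+q^2\sin^2\psi}\;d\psi=\ell_0(p,q),
$$
$$
m_*(1)=4\int_0^{\pi/2}\sqrt{\frac{p^2\cos^2\psi+q^2\sin^2\psi-p^2q^2}{1-p^2\sin^2\psi-q^2\cos^2\psi}}\;d\psi=\ell_1(p,q).
$$
The two integrands are the speeds of $(p\sin\psi,q\cos\psi)$ and of its lift to the hemisphere.

**Lemma 6.** *The functions $q,\ell,j$ are well defined and continuous on $[\frac12,\frac1{\sqrt2})$. They satisfy $\ell(\frac12)=j(\frac12)=\pi$, and $(\ell,j)\to(\sqrt8,0)$ as $p\to\frac1{\sqrt2}$. For $p>\frac12$,*
$$
\ell'=pq\,j'<0,\qquad\pi^2-\ell^2<\tfrac14(\pi^2-j^2).
$$
*Moreover, $(\pi^2-\ell^2)/(\pi^2-j^2)\to\frac14$ as $p\to\frac12$.*

*Proof.* By (11), $\partial_q\ell_1>0$ for $0<q<p$. Also $\ell_1(p,0)=4\arcsin p$ and $\ell_1(p,p)=2\pi p$. So $q(p)$ exists, is unique and is continuous on $[\frac12,\frac1{\sqrt2}]$. It is smooth in the interior, with $q(\frac12)=\frac12$ and $q(\frac1{\sqrt2})=0$. The endpoint values of $\ell$ and $j$ follow.

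Along this family, $m_*(0)=\ell$, $m_*(1)=\pi$ and $m_*(\infty)=j$. Put $X=-c_a\,da/dp>0$ and $Y=-c_b\,db/dp$. Differentiating the three identities gives
$$
\ell'=pq\,(Xb+Ya),\qquad X(b-1)+Y(a-1)=0,\qquad j'=X+Y .
$$
Hence $\ell'=pq\,j'$ and $j'=X(a-b)/(a-1)<0$. In particular $\ell<\pi$ for $p>\frac12$.

By the Cauchy–Schwarz inequality,
$$
j=4pq\int_0^{\pi/2}\frac{d\psi}{\sqrt{q^2\cos^2\psi+p^2\sin^2\psi}}\ge\frac{4\pi^2pq}{\ell}>4pq\,\ell .
$$
So $(\ell^2-\frac14j^2)'=2j'\,(pq\,\ell-\frac14j)>0$, which gives the inequality. By l'Hôpital's rule, the last limit is the limit of $pq\,\ell/j$, which is $\frac14$. ∎

When $q=q(p)$, the model string has $\theta(1)=\pi$ and its first gap is closed. It is therefore admissible, with
$$
S=\ell(p),\qquad\lambda_2^-=p^{-2},\qquad J=j(p). \tag{12}
$$
For $p=\frac12$ we take as model $\alpha=\beta=1$, $T=\pi$, which also satisfies (12).

### 3.3 The model strings are extremal

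**Proposition 7.** *Every admissible string has $\sqrt8<S\le\pi$. If $p$ is defined by $\ell(p)=S$, then*
$$
\lambda_2^-\ge p^{-2}\qquad\text{and}\qquad J\le j(p).
$$

*Proof.* Write $\Lambda=\lambda_2^-$.

*The range of $S$.* The trace of the monodromy is an entire function of order $\frac12$. By Hadamard's theorem,
$$
2\cos\theta+2=4\prod_{k\text{ odd}}(1-\lambda/\lambda_k^-)(1-\lambda/\lambda_k^+).
$$
Comparing linear terms gives $S^2=4\sum_{k\text{ odd}}(1/\lambda_k^-+1/\lambda_k^+)>8$.

Lemma 5 with $\Psi=m$, together with (10), gives $S\le\pi$. If $S=\pi$, then $m$ is real on $\mathbb R$. It then extends to a bounded entire function, so $m\equiv\pi$. In that case $\Lambda=4$ and $J=\pi$, as required.

Now assume $S<\pi$. Let $m_*$ belong to the model with $a=p^{-2}$ and $b=q(p)^{-2}$, and put $g=m-m_*$. Then
$$
g(0)=g(1)=0,\qquad g(\infty)=J-j(p).
$$

*The bound on $\Lambda$.* Suppose that $\Lambda<a$, and set
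$$
\Psi=g\,\frac{\sqrt{b-\lambda}}{\sqrt{a-\lambda}} .
$$
This function is real on $(-\infty,\Lambda)$ and bounded at infinity. Its imaginary part is a positive multiple of

* $\operatorname{Im}m$ on $(\Lambda,a)\cup(b,\infty)$;
* $\operatorname{Re}m-2\pi/\sqrt t$ on $(a,b)$.

Both are nonnegative by (10). Since $\Psi(0)=\Psi(1)=0$ and $\kappa=0$, Lemma 5 shows that both vanish identically on these intervals. The first vanishing means that $(\Lambda,a)$ meets no open gap. So $\operatorname{Re}\theta$ increases strictly there, and $\operatorname{Re}\theta>2\pi$ on $(a,b)$. This contradicts the second vanishing. Hence $\Lambda\ge a$.

*The bound on $J$.* Put $c=\min(\Lambda,b)\in[a,b]$, and now set
$$
\Psi=-g\,\sqrt{c-\lambda}\,\sqrt{b-\lambda}.
$$
This function is real on $(-\infty,a)$, and $\kappa=J-j(p)$. Its imaginary part is a positive multiple of

* $\operatorname{Im}m_*$ on $(a,c)$, where $m$ is real;
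* $\operatorname{Re}m-2\pi/\sqrt t$ on $(c,b)$, an interval that is empty unless $c=\Lambda$;
* $\operatorname{Im}m$ on $(b,\infty)$.

All three are nonnegative. Lemma 5 gives $0=\Psi(1)-\Psi(0)\ge J-j(p)$. ∎

## 4. Proofs of Theorems 3 and 4

The link between strings and normed planes is known; see [CTB]. For Lamé's equation in centro-affine geometry, and the link with hyperbolic curves, see [BBT]. We give the details that we need.

### Proof of Theorem 3

Let $\vartheta$ be the normal angle. For $n=1$, the equation $\mathcal Ly=\lambda y$ is the string with
$$
\alpha=\gamma^{-2},\qquad\beta=\gamma(\gamma+\gamma''),\qquad T=\pi. \tag{13}
$$
Its periodic and antiperiodic eigenvalues together form the spectrum of $\mathcal L$. The functions $\cos\vartheta/\gamma$ and $\sin\vartheta/\gamma$ are antiperiodic solutions for $\lambda=1$, with one zero per period. So the string is admissible, and $\lambda(W)=\lambda_2^-$.

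Moreover, $\int_0^\pi\alpha=|W^\circ|$ and $\int_0^\pi\beta=|W|$, so $S^2=P$. Proposition 7 gives $\lambda(W)\ge p^{-2}$. By Theorem 1(a), $D_W\le p^2N_W$, which is (2) with $c=4p^2$.

For sharpness, we show that every admissible string has the form (13) after reparametrisation. Choose solutions $y_1,y_2$ for $\lambda=1$ with $y_1y_2'-y_2y_1'=\alpha$, and write
$$
(y_1,y_2)=\gamma^{-1}(\cos\vartheta,\sin\vartheta),\qquad\gamma>0 .
$$
Then $\vartheta'=\alpha\gamma^2>0$. The solutions are antiperiodic with one zero per period. Hence $\vartheta$ increases by $\pi$ in one period, and $\gamma$ is a smooth $\pi$-periodic function of $\vartheta$.

In the parameter $\vartheta$ we have $\alpha=\gamma^{-2}$. Substituting $y_1,y_2$ into (9) gives $\gamma(\gamma+\gamma'')=\beta>0$. So $\gamma$ is the support function of a smooth symmetric body $W$.

Apply this to the model strings. By (12), we obtain bodies with $P=\ell(p)^2$ and $\lambda(W)=p^{-2}$. Theorem 1(a) then supplies the required $K$. ∎

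### Proof of Theorem 4

Use the upper half-plane model. Identify its unit tangent bundle with $PSL_2(\mathbb R)$, taking the vector $1$ at the point $i$ as base point. Orient the curve positively and parametrise it by arclength. A lift $G(s)\in SL_2(\mathbb R)$ of its unit tangent satisfies the Frenet equation
$$
G'=G\begin{pmatrix}0&\alpha\\-\beta&0\end{pmatrix},\qquad\alpha=\frac{k_g+1}2,\qquad\beta=\frac{k_g-1}2. \tag{14}
$$
Thus $G_{12}$ and $G_{22}$ are independent solutions of (9) for $\lambda=1$.

The ratio $G_{12}/G_{22}=G\cdot0$ is the ideal endpoint of the outer normal ray. Since the curve bounds a convex domain, this endpoint passes through each point of the ideal circle exactly once. So $G_{22}$ has exactly one zero per period, and this zero is simple. As $G(s+L)=\pm G(s)$, the sign must be negative. Hence the string is admissible, with $T=L$.

By the Gauss–Bonnet theorem, $\int k_g\,ds=2\pi+A$. Therefore
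$$
4S^2=(2\pi+A)^2-L^2=4\pi^2-\Delta,\qquad2J=2\pi-F. \tag{15}
$$
Define $p_0$ by $\ell(p_0)=S$. Proposition 7 gives $0<J\le j(p_0)$. So $J=j(p)$ for a unique $p\ge p_0$, and then $S\ge\ell(p)$. This proves (5).

By Lemma 6,
$$
\Delta\le4\big(\pi^2-\ell(p)^2\big)\le\pi^2-J^2=\tfrac14(4\pi F-F^2).
$$
Equality forces $p=\frac12$, and hence $J=S=\pi$. This is the equality case of the Cauchy–Schwarz inequality $J\le S$. So $\alpha/\beta$ is constant, and the curve is a circle.

For sharpness, take a model string. Replace $(\alpha,\beta)$ by $(r\alpha,\beta/r)$ with $r$ so large that $\alpha>\beta$. Then reparametrise so that $\alpha-\beta=1$. Equation (14) now defines a unit-speed curve with $k_g=\alpha+\beta>1$. It closes smoothly, because the monodromy at $\lambda=1$ is $-I$.

The endpoint $G\cdot0$ goes once round the ideal circle, and $G\mapsto G\cdot0$ is a homotopy equivalence from $PSL_2(\mathbb R)$ to that circle. So the curve has rotation index one. In the Klein model it is a locally convex closed plane curve of rotation index one, and is therefore simple.

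By (12) and (15), this curve gives equality in (5). The limit in Lemma 6 then shows that the factor $\frac14$ in (4) is optimal. ∎
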